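\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\wh}{\widehat}
\newcommand{\hr}{\hookrightarrow}
\newcommand{\he}{\hookrightarrow_h}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\Lk}{Lk}

\title[Hyperbolization and Grothendieck pairs]
{Strict hyperbolization, acyclic quotients, and Grothendieck pairs in all products of hyperbolic groups}
\author{Claude}
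\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be any non-elementary hyperbolic group. We prove that $H\times H$ contains $2^{\aleph_0}$ pairwise non-isomorphic subgroups whose inclusions induce isomorphisms of profinite completions, and that it contains finitely generated subgroups of arbitrarily large rank with this property. The same holds for the product of any two finitely presented groups that have acylindrically hyperbolic quotients, and for the product of any two finitely generated, non-elementary, relatively hyperbolic groups. This removes the hypotheses on second homology, torsion and centralisers from a theorem of Bridson and Reid, and it answers two of their questions. The proof uses strict hyperbolization to kill prescribed homology classes in an acylindrically hyperbolic quotient. It shows that every finitely presented acylindrically hyperbolic group maps onto an infinite, finitely presented group with no non-trivial finite quotients and trivial Schur multiplier, and that every countable one has $2^{\aleph_0}$ simple acyclic quotients.
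\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a group $G$ are encoded in its profinite completion $\wh G$. When $G$ is finitely generated and residually finite, its {\em profinite genus} consists of the isomorphism classes of finitely generated, residually finite groups with the same completion, and $G$ is {\em profinitely rigid} if there is just one class. A particularly strong failure of rigidity is provided by a {\em Grothendieck pair}, by which we mean the inclusion $P\hr G$ of a proper subgroup such that $\wh P\to\wh G$ is an isomorphism. We shall say explicitly when $P$ is required to be finitely generated, and we do not insist that $G$ be residually finite.

Some lattices in ${\rm PSL}(2,\mathbb C)$ are known to be profinitely rigid \cite{BMRS}. Bridson and Reid \cite{BR} showed that the direct square of such a lattice can nevertheless contain uncountably many Grothendieck pairs. Their construction needs a homological hypothesis, and they asked whether there is a non-elementary hyperbolic group whose square has no finitely generated Grothendieck pairs at all \cite[Question 8.3]{BR}. We prove that there is not. We write $d(P)$ for the least number of generators of $P$.

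\begin{letterthm}\label{t:hyp}
Let $H$ be a hyperbolic group. If $H$ is non-elementary, then
\begin{enumerate}
\item there are $2^{\aleph_0}$ pairwise non-isomorphic subgroups $P$ for which $P\hr H\times H$ is a Grothendieck pair, and
\item there are such pairs with $P$ finitely generated and $d(P)$ arbitrarily large.
\end{enumerate}
If $H$ is elementary, then there are no Grothendieck pairs $P\hr H\times H$.
\end{letterthm}

Let us describe the obstacle that has to be overcome. Grothendieck's question \cite{groth} about the existence of such pairs was answered for finitely generated groups by Platonov and Tavgen \cite{PT}, and for finitely presented groups by Bridson and Grunewald \cite{BG}. Both solutions use the fibre product $P<G\times G$ of an epimorphism $G\onto Q$, where $Q$ is infinite and finitely presented, $\wh Q=1$ and $H_2(Q,\Z)=0$. Olshanskii \cite{Ol} proved that every non-elementary hyperbolic group has a quotient with all of these properties except possibly the last. Bass and Lubotzky \cite{BL} obtained the last one, for certain groups $G$, by lifting $G\onto Q$ to the universal central extension of $Q$. But such a lift can only exist if $H_2(G,\Z)\to H_2(Q,\Z)$ is the zero map, and small-cancellation relations tend to preserve the homology that is already present.

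Later work has proceeded by finding groups for which the obstruction is absent. Following Bridson, Reid and Spitler \cite{BRS}, Theorem C of \cite{BR} assumes that $G$ maps onto a subgroup of finite index in $[\G,\G]$, where $\G$ is finitely presented, non-elementary, relatively hyperbolic, and has $H_2(\G,\Z)=0$. It also assumes that $\G$ has no $p$-torsion for infinitely many primes $p$, and that $G$ is a hyperbolic group in which non-trivial elements have virtually cyclic centralisers, or a central extension of one. The conclusion is that $G\times G$ contains uncountably many non-isomorphic Grothendieck pairs, infinitely many of them finitely generated. Nyberg-Brodda \cite{NB} recently verified these hypotheses for a further lattice commensurable with the Weeks manifold group, by computing the second homology of some $3$-orbifold groups. We shall show that the obstruction can always be destroyed. Recall that a group is {\em acyclic} if its integral homology vanishes in all positive degrees.

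\begin{letterthm}\label{t:quot}
Let $G$ be a countable group that maps onto an acylindrically hyperbolic group.
\begin{enumerate}
\item $G$ has $2^{\aleph_0}$ pairwise non-isomorphic quotients that are finitely generated, infinite, simple and acyclic.
\item If $G$ is finitely presented, then it maps onto an infinite, finitely presented group $Q$ with $\wh Q=1$ and $H_2(Q,\Z)=0$.
\end{enumerate}
\end{letterthm}

Question 8.1 of \cite{BR} asks which hyperbolic triangle groups have a quotient as in (2). The answer is that they all do.

The idea of the proof is to enlarge the group before taking a quotient of it. We carry the unwanted homology classes on a finite complex $L$, and we use the strict hyperbolization of Charney and Davis \cite{CD} to make them bound in a negatively curved complex attached along $L$. This produces a group that is hyperbolic relative to the original one, and in which the classes are zero. Hull's small-cancellation theorem \cite{hull} then gives a quotient of the larger group onto which the original group maps. The classes die in this quotient because they have already died in the larger group.

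The geometric step is a variant of relative hyperbolization, which goes back to Gromov and was developed by Davis, Januszkiewicz and Weinberger \cite{DJW} and by Belegradek \cite{bel}. Homological control of a different kind over small-cancellation quotients was obtained by Fournier-Facio and Sun \cite{FFS}, using the Cohen--Lyndon property. We shall use that property too, in the form proved by Sun \cite{sun}, to bound ranks from below.

Here is our main result.

\begin{letterthm}\label{t:main}
Let $G_1$ and $G_2$ be countable groups, each of which maps onto an acylindrically hyperbolic group.
\begin{enumerate}
\item There are $2^{\aleph_0}$ pairwise non-isomorphic subgroups $P$ for which $P\hr G_1\times G_2$ is a Grothendieck pair.
\item Suppose that each $G_i$ is finitely generated, and that it is either finitely presented, or more generally has $H_2(G_i,\Z)$ finitely generated, or else is non-elementary relatively hyperbolic. Then there is a chain of finitely generated subgroups $P_1\le P_2\le\cdots$ such that each $P_n\hr G_1\times G_2$ is a Grothendieck pair and $d(P_n)\ge n$.
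\end{enumerate}
\end{letterthm}

A finitely generated central extension of a hyperbolic group is finitely presented, so this covers all of the finitely generated groups in \cite[Theorem C]{BR}. It also applies to all lattices in simple Lie groups of rank one, to the mapping class groups of closed surfaces of positive genus, and to ${\rm Out}(F_n)$ for $n\ge2$. In Section \ref{s:examples} we use it to decide exactly which compact $3$-manifold groups have Grothendieck pairs in their squares, and to extend the main theorem of \cite{BRS} to every Seifert fibred space over the ten orbifolds considered there.

The numbers of isomorphism types in Theorem \ref{t:main} are as large as possible, since a countable group has at most $2^{\aleph_0}$ subgroups and only countably many finitely generated ones. Nor can one ask for the $P_n$ to be finitely presented: in a product of two finitely generated free or surface groups, finitely presented subgroups are closed in the profinite topology \cite{BW}. We have not been able to decide whether finitely presented pairs exist for closed hyperbolic $3$-manifold groups, or whether finite generation of the $G_i$ alone is enough in (2); see Section \ref{s:questions}.

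\section{Preliminaries}

We write $\ncl S$ for the normal closure of a subset $S$, and we call a normal subgroup {\em finitely normally generated} if it has this form with $S$ finite. From now on homology has integer coefficients, and $BG$ is a classifying space for $G$.

\subsection{Second homology and central extensions}
For a normal subgroup $N$ of $G$ there is an exact sequence \cite[VII.6]{brown}
\begin{equation}\label{e:five}
H_2(G)\to H_2(G/N)\to N/[G,N]\to H_1(G)\to H_1(G/N)\to0.
\end{equation}
In particular, if $N$ is finitely normally generated, then $H_2(G)\to H_2(G/N)$ has finitely generated cokernel. The next lemma is the form in which we use the lifting idea of \cite{BL}.

\begin{lemma}\label{l:central}
Let $G$ be a perfect group and let $N$ be a normal subgroup such that $H_2(G)\to H_2(G/N)$ is zero. Then $H_2(G/[G,N])=0$. If $G$ is finitely generated and $N$ is finitely normally generated, then $[G,N]$ is finitely normally generated.
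\end{lemma}

\begin{proof}
Put $M=[G,N]$ and $E=G/M$. The three subgroups lemma gives $M=[[G,G],N]\le[G,M]$, so $H_2(G)\to H_2(E)$ is onto by (\ref{e:five}). The subgroup $N/M$ is central in $E$, so we have Ganea's exact sequence \cite{ganea}
$$H_1(E)\otimes (N/M)\to H_2(E)\to H_2(G/N).$$
As $E$ is perfect, the second map is injective. Thus the zero map $H_2(G)\to H_2(G/N)$ is a surjection onto $H_2(E)$ followed by an injection, and $H_2(E)=0$. Finally, $M$ is normally generated by the commutators of generators of $G$ with normal generators of $N$.
\end{proof}

\subsection{Adding finitely many generators and relations}
We say that a group $K$, equipped with a homomorphism $j:G\to K$, is {\em finitely presented over $G$} if
$$K=\big(G\ast F(t_1,\dots,t_m)\big)/\ncl{u_1,\dots,u_l}$$
and $j$ is the natural map. We do not require $j$ to be injective.

\begin{lemma}\label{l:approx}
Let $j:G\to K$ be finitely presented over $G$, and let $\gamma:K\to A$ be a homomorphism such that $\gamma j$ is onto. Then there is a finitely normally generated subgroup $N\lhd G$, contained in $\ker\gamma j$, such that the quotient map $G\to G/N$ factors through $j$. In particular, if $j$ is onto then its kernel is finitely normally generated.
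\end{lemma}

\begin{proof}
Choose $g_i\in G$ with $\gamma j(g_i)=\gamma(t_i)$, and let $N$ be the normal closure of the elements of $G$ obtained by substituting $g_i$ for $t_i$ in $u_1,\dots,u_l$. These elements lie in $\ker\gamma j$, and $t_i\mapsto g_iN$ defines the required map $K\to G/N$. For the last assertion take $\gamma$ to be the identity.
\end{proof}

\subsection{Fibre products}
Given epimorphisms $p_i:G_i\onto Q$ with kernels $N_i$, for $i=1,2$, their {\em fibre product} is
$$P=\{(x,y)\in G_1\times G_2\mid p_1(x)=p_2(y)\}.$$
It projects onto both factors, it satisfies $P/(N_1\times N_2)\cong Q$, and it is a proper subgroup if $Q\neq1$. Goursat's lemma says that every subgroup that projects onto both factors arises in this way. The following two facts are essentially well known \cite{PT,BL,BG}. We give proofs because our quotients need not be finitely presented.

\begin{lemma}\label{l:fg}
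If $G_1$ and $G_2$ are finitely generated and the kernel of $G_1\ast G_2\to Q$ is finitely normally generated, then $P$ is finitely generated.
\end{lemma}

\begin{proof}
The kernel is the normal closure of the elements $xy^{-1}$ with $(x,y)\in P$, so finitely many of these suffice. Let $P'\le P$ be a finitely generated subgroup that contains the corresponding pairs and projects onto both factors. Then $P'$ is the fibre product of two epimorphisms $G_i\onto Q'$. The map $G_1\ast G_2\to Q'$ kills the chosen elements, hence it kills $xy^{-1}$ for every $(x,y)\in P$. This means that $P\le P'$.
\end{proof}

\begin{proposition}\label{p:PT}
If $\wh Q=1$ and $H_1(Q)=H_2(Q)=0$, then $P\hr G_1\times G_2$ induces an isomorphism of profinite completions.
\end{proposition}

\begin{proof}
Since $Q\times Q$ has no non-trivial finite quotients, $N_1\times N_2$ maps onto every finite quotient of $G_1\times G_2$, and so does $P$. It remains to extend each homomorphism $\phi$ from $P$ to a finite group over $G_1\times G_2$.

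Identify $N_1$ with $N_1\times1$ and let $K_1=N_1\cap\ker\phi$. This subgroup is normal in $P$, hence in $G_1$. The centraliser of the finite normal subgroup $N_1/K_1$ has finite index in $G_1/K_1$, so it maps onto $Q$. It is therefore a central extension of $Q$, which splits because $H_1(Q)=H_2(Q)=0$. Thus $G_1/K_1=(N_1/K_1)\times Q$, and $\phi|_{N_1}$ extends to a homomorphism $\psi_1:G_1\to\phi(N_1)$. In the same way we obtain $\psi_2:G_2\to\phi(N_2)$. The images commute, so $\psi(x,y)=\psi_1(x)\psi_2(y)$ is a homomorphism. The subgroup of $P$ on which $\psi$ and $\phi$ agree has finite index and contains $N_1\times N_2$. As $\wh Q=1$, it is the whole of $P$.
\end{proof}

\section{Acylindrically hyperbolic groups and small-cancellation quotients}\label{s:AH}

A group is {\em acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space, which can be taken to be one of its Cayley graphs \cite[Theorem 1.2]{osin}. In an acylindrical action, a subgroup with unbounded orbits is either virtually cyclic or non-elementary \cite[Theorem 1.1]{osin}. We write $H\he K$ if $H$ is hyperbolically embedded in $K$ in the sense of \cite{DGO}. We need the following standard facts.

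\begin{enumerate}
\item[(a)] An acylindrically hyperbolic group $A$ has a maximal finite normal subgroup $\fin(A)$. The quotient $A/\fin(A)$ is acylindrically hyperbolic and has no non-trivial finite normal subgroups. If $\fin(A)=1$, then there is a free subgroup $F(a,b)\he A$ of rank two. See \cite[Theorem 2.24]{DGO} and \cite[Lemma 5.10]{hull}.
\item[(b)] Hyperbolically embedded subgroups are almost malnormal, the relation $\he$ is transitive, and a peripheral subgroup of a relatively hyperbolic group is hyperbolically embedded \cite[Propositions 4.33, 4.35 and 4.28]{DGO}. In particular $\langle a\rangle\he A$ in (a).
\item[(c)] A finitely generated relatively hyperbolic group acts acylindrically on its relative Cayley graph, which is hyperbolic \cite[Proposition 5.2]{osin}. An element of infinite order is loxodromic if and only if it is not conjugate into a peripheral subgroup \cite[Chapter 4]{osinRH}.
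\end{enumerate}

As in \cite{BR}, a {\em non-elementary} relatively hyperbolic group is one that is not virtually cyclic and whose peripheral subgroups are proper. Such a group acts non-elementarily in (c).

Following Hull, we call $S\le K$ {\em suitable} if $S$ normalises no non-trivial finite subgroup of $K$ and acts non-elementarily on some hyperbolic Cayley graph of $K$ on which $K$ acts acylindrically. Applying \cite[Theorem 1.5]{hull} to a finite generating set gives the following.

\begin{theorem}[Hull]\label{t:hull}
If $S$ is a suitable subgroup of a finitely generated group $K$, then there is an epimorphism $\gamma:K\onto A'$ such that $A'$ is acylindrically hyperbolic and $\gamma(S)=A'$.
\end{theorem}

We record two known sources of suitable subgroups.

\begin{lemma}\label{l:suitable}\leavevmode
\begin{enumerate}
\item If $\langle a\rangle\he K$ is infinite cyclic, then every subgroup $S\le K$ that properly contains $\langle a\rangle$ is suitable.
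\item If $A$ is acylindrically hyperbolic and $\fin(A)=1$, then every non-trivial normal subgroup $N$ of $A$ is suitable and has trivial centraliser.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \cite[Theorem 5.4]{osin}, the relative generating set $X$ that witnesses $\langle a\rangle\he K$ can be chosen so that $K$ acts acylindrically on the hyperbolic Cayley graph defined by $X\sqcup\langle a\rangle$. We may assume that $X$ contains some $s\in S\ssm\langle a\rangle$. By \cite[Theorem 6.11]{DGO}, some element of $s\langle a\rangle$ is loxodromic. Since $S$ also contains the infinite elliptic subgroup $\langle a\rangle$, it is not virtually cyclic, so it is non-elementary. A finite subgroup normalised by $S$ is centralised by a non-trivial power of $a$. By almost malnormality it lies in $\langle a\rangle$, so it is trivial.

(2) Fix a hyperbolic Cayley graph on which $A$ acts acylindrically and non-elementarily. As $N$ is infinite and normal, it acts non-elementarily \cite[Lemma 7.1]{osin}. Hence the intersection of the maximal virtually cyclic subgroups containing the loxodromic elements of $N$ is finite, and it contains every finite subgroup normalised by $N$ \cite[Lemma 5.5]{hull}. It also contains the centraliser of $N$. Being normal in $A$, it is trivial.
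\end{proof}

Two further results will be needed.

\begin{theorem}[Minasyan--Osin {\cite[Theorem 1.1]{MO}}]\label{t:common}
Any countable family of countable acylindrically hyperbolic groups has a common quotient that is finitely generated and acylindrically hyperbolic.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.27]{DGO}, \cite[Corollary 2.8]{sun}}]\label{t:filling}
Let $F\he A$. There is a finite set $\mathcal F\subset F\ssm\{1\}$ with the following property. If $R\lhd F$ is disjoint from $\mathcal F$ and $\overline R$ is its normal closure in $A$, then $F/R$ embeds in $A/\overline R$, and there is an isomorphism of $\Z[A/\overline R]$-modules
$$H_1(\overline R)\cong\Z[A/\overline R]\otimes_{\Z[F/R]}H_1(R).$$
\end{theorem}

\section{Killing homology classes}\label{s:kill}

\subsection{Strict hyperbolization}
To each finite simplicial complex $\Sigma$, Charney and Davis \cite[Theorem 7.6]{CD} associate a finite, piecewise-hyperbolic, locally ${\rm CAT}(-1)$ complex $\mathcal H(\Sigma)$ and a map $h:\mathcal H(\Sigma)\to\Sigma$. We use two properties of $h$, both of which are listed in \cite[Section 2]{bel}. It is surjective on integral homology. And the preimage of each vertex $o$ of $\Sigma$ is a single vertex, a small conical neighbourhood of which is mapped homeomorphically onto a conical neighbourhood of $o$.

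Let $L$ be a finite connected simplicial complex. Let $\Sigma$ be its suspension, let $o$ be one of the two suspension points, and let $v=h^{-1}(o)$. We write $Y$ for $\mathcal H(\Sigma)$, discarding any components that do not contain $v$, and we let $W$ be the complement in $Y$ of a small open ball about $v$. We identify both the boundary of this ball and the link of $v$ with $L$. Then $W$ is a finite connected complex containing $L$.

\begin{lemma}\label{l:bounds}
The map $H_q(L)\to H_q(W)$ is zero for every $q\ge1$.
\end{lemma}

\begin{proof}
The map $H_{q+1}(\mathcal H(\Sigma))\to H_{q+1}(\Sigma)$ is onto. So is $H_{q+1}(\Sigma)\to H_{q+1}(\Sigma,\Sigma\ssm o)$, because $\Sigma\ssm o$ is contractible. Since $h$ identifies the local homology at $v$ with that at $o$, it follows that $H_{q+1}(Y)\to H_{q+1}(Y,Y\ssm v)$ is onto. The connecting map $H_{q+1}(Y,Y\ssm v)\to H_q(Y\ssm v)$ is therefore zero. By excision, this is the map $H_q(L)\to H_q(W)$.
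\end{proof}

For a homomorphism $\rho:\pi_1L\to A$, let $K_\rho$ be the pushout of
$$A\xleftarrow{\ \rho\ }\pi_1L\longrightarrow\pi_1W.$$
It is finitely presented over $A$. When $\rho$ is an isomorphism, the next proposition is a case of \cite[Theorem 1.1]{bel}.

\begin{proposition}\label{p:relhyp}
If $\rho$ is onto and $A$ is infinite, then $A\to K_\rho$ is injective and $K_\rho$ is hyperbolic relative to $A$.
\end{proposition}

\begin{proof}
Triangulate $Y$ by hyperbolic simplices, with $v$ as a vertex. We define a complex of groups over $Y$, in the sense of \cite[Chapter III.$\mathcal C$]{BH}, in which the local group at $v$ is $A$ and all other local groups are trivial. The only twisting elements to be specified are those of the flags $\sigma\supsetneq\tau\supsetneq v$. These flags are the edges of the barycentric subdivision of $\Lk(v)\cong L$, and the compatibility condition says exactly that the twisting elements form an $A$-valued $1$-cocycle on that subdivision. We choose a cocycle representing $\rho$. By van Kampen's theorem, the fundamental group of this complex of groups is $K_\rho$.

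Away from $v$, the local developments are the stars in $Y$. At $v$, the link in the local development is the covering of $\Lk(v)$ corresponding to $\ker\rho$. This covering is ${\rm CAT}(1)$ by \cite[II.5.4]{BH}: it is locally isometric to the ${\rm CAT}(1)$ complex $\Lk(v)$, and a closed geodesic of length less than $2\pi$ would project to a closed local geodesic of the same length there. So the complex of groups has curvature at most $-1$. By \cite[III.$\mathcal C$.4.17]{BH} it is developable, and its simply connected development $X$ is ${\rm CAT}(-1)$. Thus $A$ embeds in $K_\rho$, and $K_\rho$ acts on $X$ with quotient $Y$. The stabilisers of the vertices over $v$ are the conjugates of $A$. All other simplices have trivial stabiliser, and all other vertices have finite valence.

The complex $X$ has finitely many shapes, so its $1$-skeleton is quasi-isometric to $X$ and hence hyperbolic. By Bowditch's definition of relative hyperbolicity \cite{bow}, it remains to show that the $1$-skeleton is {\em fine}: for each $n$, each edge lies in only finitely many embedded cycles of length $n$.

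Choose $D,\epsilon>0$ so that all edges have length at most $D$, and every edge is at distance at least $\epsilon$ from every vertex that it does not contain. Let $e,e'$ be consecutive edges of an embedded cycle of length $n$, meeting at $x$. The rest of the cycle stays at distance at least $\epsilon$ from $x$, and it can be cut into at most $1+nD/\epsilon$ arcs of length at most $\epsilon$. If $y,z$ are the ends of one such arc, then $[y,z]$ is a shortest side of the triangle $xyz$, so $\angle_x(y,z)\le\pi/3$ by comparison. An angle less than $\pi$ is equal to the corresponding distance in the path metric on $\Lk(x)$. Hence the points of $\Lk(x)$ determined by $e$ and $e'$ are at distance at most $(1+nD/\epsilon)\pi/3$. Each link in $X$ is a covering of a finite complex, so its balls contain finitely many vertices. Given $e$ and $x$, there are therefore only finitely many possibilities for $e'$. Repeating this around the cycle proves fineness.
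\end{proof}

\subsection{Quotients in which given classes vanish}
The following result is the main tool of the paper.

\begin{theorem}\label{t:kill}
Let $G$ be a finitely generated group, let $\pi:G\onto A$ be an epimorphism to an acylindrically hyperbolic group, and let $c_1,\dots,c_k$ be homology classes of $G$ of positive degree. Then there is a finitely normally generated subgroup $N\lhd G$ and an acylindrically hyperbolic quotient $A'$ of $A$ such that
\begin{enumerate}
\item each $c_i$ maps to zero in $H_*(G/N)$;
\item $G\onto A'$ factors through $G/N$.
\end{enumerate}
In particular, each $c_i$ maps to zero in $H_*(A')$.
\end{theorem}

\begin{proof}
We may assume that $\fin(A)=1$. Take a simplicial model of $BG$, and choose a finite connected subcomplex $L$ such that $\sigma:\pi_1L\to G$ is onto and every $c_i$ is in the image of $H_*(L)$. Construct $W$ as above and put $\rho=\pi\sigma$. We have a commutative square
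$$\begin{array}{ccc}
G&\xrightarrow{\ j\ }&K_\sigma\\
\downarrow&&\downarrow\\
A&\longrightarrow&K_\rho .
\end{array}$$
The maps $L\to BG\to BK_\sigma$ and $L\to W\to BK_\sigma$ agree on fundamental groups, so they are homotopic. Hence $j_*c_i=0$ by Lemma \ref{l:bounds}.

There is an infinite cyclic subgroup $\langle a\rangle\he A$, and $A\he K_\rho$ by Proposition \ref{p:relhyp}. So $\langle a\rangle\he K_\rho$, and $A$ is suitable in $K_\rho$ by Lemma \ref{l:suitable}(1). Theorem \ref{t:hull} provides an acylindrically hyperbolic quotient $A'$ of $K_\rho$ onto which $A$ maps. Now apply Lemma \ref{l:approx} to $j$ and the composition $K_\sigma\to K_\rho\to A'$. We obtain a finitely normally generated $N$ that satisfies (2) and for which $G\to G/N$ factors through $j$. This factorisation gives (1).
\end{proof}

\subsection{Peripheral subgroups}
Theorem \ref{t:kill} deals with finitely many classes at a time. The second homology of a relatively hyperbolic group may be infinitely generated, but only on account of its peripheral subgroups. We dispose of that part using the mitoses of Baumslag, Dyer and Heller \cite{BDH}. Readers interested only in finitely presented groups can skip this subsection.

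\begin{lemma}\label{l:mitosis}
Every finitely generated group $H$ embeds in a group $M$, finitely presented over $H$, such that $H_2(H)\to H_2(M)$ is zero.
\end{lemma}

\begin{proof}
Let
$$m(H)=\langle H,s,t\mid [x,y^s]=1,\ x^t=xx^s\ \ (x,y\in H)\rangle .$$
This is an HNN extension of $H\times H$ with two stable letters, so the natural map $i:H\to m(H)$ is injective. It is enough to let $x,y$ range over a finite generating set, so $m(H)$ is finitely presented over $H$. The relations $x^t=xx^s$ show that $i$ is zero on $H_1$.

Put $M=m(m(H))$, with new stable letters $s',t'$, and let $f:H\to M$ be the inclusion. Define $\kappa:m(H)\times m(H)\to M$ by $\kappa(x,y)=xy^{s'}$. Let $\iota_1,\iota_2,\Delta:H\to H\times H$ be the two coordinate inclusions and the diagonal. For $c\in H_2(H)$, the K\"unneth formula gives $\Delta_*c=\iota_{1*}c+\iota_{2*}c+e$ with $e\in H_1(H)\otimes H_1(H)$, and $(i\times i)_*e=0$. The compositions of $\iota_1,\iota_2,\Delta$ with $\kappa\circ(i\times i)$ are all conjugate to $f$. Hence $f_*c=2f_*c$, so $f_*c=0$.
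\end{proof}

\begin{proposition}\label{p:periph}
Let $G$ be a finitely generated, non-elementary, relatively hyperbolic group. There is a finitely normally generated subgroup $N\lhd G$ such that $H_2(G/N)$ is finitely generated and $G/N$ has an acylindrically hyperbolic quotient.
\end{proposition}

\begin{proof}
Factoring out a finite normal subgroup preserves the hypotheses \cite[Lemma 4.4]{AMO}, so we may assume that $\fin(G)=1$. Discarding the finite ones, we have finitely many infinite peripheral subgroups $H_1,\dots,H_k$, each finitely generated \cite[Theorem 1.1]{osinRH}. Embed $H_i$ in $M_i$ as in Lemma \ref{l:mitosis}, and let $K$ be the group obtained by amalgamating each $M_i$ with $G$ along $H_i$. Then $K$ is finitely presented over $G$, and it is hyperbolic relative to $M_1,\dots,M_k$ by Dahmani's combination theorem \cite[Theorem 0.1(2)]{dah}.

We claim that $G$ is suitable in $K$. Let $g$ be a loxodromic element of $G$. No non-trivial power of $g$ is conjugate in $G$ into any $H_i$. So each such power fixes only one vertex of the Bass--Serre tree of $K$, namely the vertex with stabiliser $G$. In particular $g$ is not conjugate into any $M_i$, so it is loxodromic in $K$, and $G$ acts non-elementarily on the relative Cayley graph of $K$. A finite subgroup of $K$ normalised by $G$ commutes with a non-trivial power of $g$. It therefore fixes the same vertex, so it lies in $\fin(G)=1$. This proves the claim.

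By Theorem \ref{t:hull} and Lemma \ref{l:approx}, there is a finitely normally generated $N\lhd G$ such that $G/N$ has an acylindrically hyperbolic quotient and $G\to G/N$ factors through $K$. Each $H_2(H_i)$ therefore maps to zero in $H_2(G/N)$. Now $G$ is the quotient of $F\ast H_1\ast\dots\ast H_k$, with $F$ free, by finitely many relations. So by (\ref{e:five}), $H_2(G)$ is finitely generated modulo the images of the $H_2(H_i)$. Thus $H_2(G)\to H_2(G/N)$ has finitely generated image. Its cokernel is finitely generated too, again by (\ref{e:five}).
\end{proof}

\section{Profinitely trivial quotients with vanishing homology}\label{s:quot}

\subsection{Acyclic quotients}

\begin{proof}[Proof of Theorem \ref{t:quot}(1)]
By Theorem \ref{t:common} it suffices to treat a finitely generated acylindrically hyperbolic group $A$. We have three operations that can be applied to any such group $B$.

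\begin{enumerate}
\item[(i)] Any finite set of homology classes of positive degree can be killed in an acylindrically hyperbolic quotient of $B$. This is Theorem \ref{t:kill}.
\item[(ii)] Given $g\in B$, there is an acylindrically hyperbolic quotient in which $g$ is either trivial or a normal generator. Indeed, if $g$ survives in $B/\fin(B)$, then its normal closure there is suitable by Lemma \ref{l:suitable}(2), and Theorem \ref{t:hull} applies.
\item[(iii)] $B$ has two acylindrically hyperbolic quotients whose kernels together generate $B$. To see this, assume that $\fin(B)=1$ and take $F(a,b)\he B$. The proper subgroup $\langle a,b^2\rangle$ is suitable by Lemma \ref{l:suitable}(1), so it maps onto an acylindrically hyperbolic quotient $B/N_0$. Necessarily $N_0\ne1$, so $N_0$ is suitable in turn and maps onto an acylindrically hyperbolic quotient $B/N_1$. Then $N_0N_1=B$.
\end{enumerate}

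We construct an acylindrically hyperbolic group $A_w$ for each finite binary word $w$, starting with $A_\emptyset=A$. Enumerate $A$ as $g_0,g_1,\dots$. Whenever a group $A_w$ is constructed, fix an enumeration of its countably many homology classes of positive degree. Given $A_w$ with $w$ of length $n$, apply (iii) to obtain two quotients, and then apply (i) and (ii) to each of them. We obtain quotients $A_{w0}$ and $A_{w1}$ of $A_w$, whose kernels generate $A_w$, such that in both of them
\begin{itemize}
\item the first $n$ classes of $A_u$ vanish, for every prefix $u$ of $w$, and
\item $g_n$ is trivial or a normal generator.
\end{itemize}

For $\omega\in\{0,1\}^{\mathbb N}$, let $Q_\omega=A/N_\omega$ be the direct limit of the groups $A_w$ over the prefixes of $\omega$. If $Q_\omega$ were finite, then $N_\omega$ would be finitely generated and some $A_w$ would be finite. So $Q_\omega$ is infinite. It is simple by the second condition. It is acyclic by the first, because homology commutes with direct limits. If $\omega\ne\omega'$ then $N_\omega N_{\omega'}=A$, so $N_\omega\neq N_{\omega'}$. As $A$ has only countably many homomorphisms to any countable group, the groups $Q_\omega$ fall into $2^{\aleph_0}$ isomorphism classes.
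\end{proof}

\subsection{Quotients defined by finitely many relations}

\begin{theorem}\label{t:chain}
Let $G_1$ and $G_2$ be as in Theorem \ref{t:main}(2). There are epimorphisms $G_1\onto E$ and $G_2\onto E$, and normal subgroups $M_1\le M_2\le\cdots$ of $E$, such that for every $n$:
\begin{enumerate}
\item $E_n=E/M_n$ is infinite, $\wh{E}_n=1$ and $H_1(E_n)=H_2(E_n)=0$;
\item the kernel of $G_1\ast G_2\to E_n$ is finitely normally generated;
\item $M_n$ is not the normal closure in $E$ of fewer than $n$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
We first remove the finite quotients, as in \cite{Ol,BRS,BR}. Each $G_i$ has a quotient $G_i'$, by a finitely normally generated subgroup, such that $H_2(G_i')$ is finitely generated and $G_i'$ has an acylindrically hyperbolic quotient. In the relatively hyperbolic case this is Proposition \ref{p:periph}, and otherwise we take $G_i'=G_i$. Let $B$ be the free product of two copies of Higman's group \cite{higman}. It is finitely presented and acylindrically hyperbolic, and $\wh B=1$. By Theorem \ref{t:common} there is a homomorphism from $D=G_1'\ast G_2'\ast B$ to an acylindrically hyperbolic group $A$ that is surjective on each of the three factors.

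Fix a finite generating set of $D$. For each generator $x$ and each of the three factors, choose an element $y$ of that factor with the same image in $A$ as $x$, and impose the relation $x=y$. The resulting group $Q$ maps onto $A$ and is a quotient of each factor. In particular $\wh Q=1$, so the finitely generated group $Q$ is perfect. By (\ref{e:five}), $H_2(Q)$ is finitely generated. Also $Q$ is finitely presented over $G_1\ast G_2$, so the kernel of $G_1\ast G_2\onto Q$ is finitely normally generated by Lemma \ref{l:approx}.

Next we remove the second homology. Apply Theorem \ref{t:kill} to a finite generating set of $H_2(Q)$. We get a finitely normally generated $N\lhd Q$ such that $H_2(Q)\to H_2(Q/N)$ is zero and $Q/N$ maps onto an acylindrically hyperbolic group $A'$. We may assume that $\fin(A')=1$. Put
$$E=Q/[Q,N].$$
Then $E$ maps onto $A'$, it is perfect, and $\wh E=1$. By Lemma \ref{l:central}, $H_2(E)=0$ and the kernel of $G_1\ast G_2\onto E$ is finitely normally generated.

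It remains to construct the $M_n$. Take a free subgroup $F\he A'$ of rank two, and let $\mathcal F$ be as in Theorem \ref{t:filling}. Choose an infinite $C'(1/6)$ family $r_1,r_2,\ldots\in F$, none of them a proper power, and each more than twice as long as every element of $\mathcal F$. By classical small-cancellation theory \cite[Chapters III and V]{LS}, the normal closure $R_n$ of $r_1,\dots,r_n$ in $F$ is disjoint from $\mathcal F$, the group $F/R_n$ is infinite, and its presentation is aspherical. So $H_1(R_n)$ is a free $\Z[F/R_n]$-module of rank $n$. Let $\overline R_n$ be the normal closure of $R_n$ in $A'$ and put $A_n=A'/\overline R_n$. Theorem \ref{t:filling} tells us that $A_n$ is infinite and that
$$H_1(\overline R_n)\cong(\Z A_n)^{\oplus n}.$$

Lift each $r_i$ to $\tilde r_i\in E$ and define
$$M_n=\big[E,\ncl{\tilde r_1,\dots,\tilde r_n}\big].$$
Then $E_n$ maps onto $A_n$, so it is infinite. Since $H_2(E)=0$, Lemma \ref{l:central} shows that $H_2(E_n)=0$ and that $M_n$ is finitely normally generated. This proves (1) and (2).

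The image of $M_n$ in $A'$ is $[A',\overline R_n]$. Its image in $H_1(\overline R_n)$ is therefore $I^{\oplus n}$, where $I$ is the augmentation ideal of $\Z A_n$. If $M_n$ is the normal closure of $d$ elements, then $I^{\oplus n}$ is generated by $d$ elements as a module. These form a $d\times n$ matrix over $\Z A_n$, which defines a bounded equivariant operator
$$\ell^2(A_n)^{\oplus d}\to\ell^2(A_n)^{\oplus n}$$
whose image contains $I^{\oplus n}$. A vector in $\ell^2(A_n)$ orthogonal to $I$ is constant, hence zero because $A_n$ is infinite. So the operator has dense image, and comparing von Neumann dimensions \cite[Theorem 1.12]{luck} gives $d\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quot}(2)]
Apply Theorem \ref{t:chain} with $G_1=G_2=G$ and take $Q=E_1$. This is finitely presented because $G\ast G$ is.
\end{proof}

\section{Profinite ambiguity from fibre products}

In \cite{BR}, fibre products are told apart by recovering the quotient from the abstract group using centralisers, and then examining its torsion. In our generality it suffices to recover the quotient up to countably many possibilities, and to distinguish the finitely generated examples by their ranks.

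\begin{proof}[Proof of Theorem \ref{t:main}]
(1) By Theorem \ref{t:common}, $G_1$ and $G_2$ map onto a common finitely generated acylindrically hyperbolic group $A$, and we may assume that $\fin(A)=1$. By Theorem \ref{t:quot}(1), $A$ has $2^{\aleph_0}$ non-isomorphic proper quotients $Q$ that are infinite, simple and acyclic. For each of these, let $P$ be the fibre product of the maps $G_i\onto A\onto Q$, with kernels $N_i$. By Proposition \ref{p:PT}, $P\hr G_1\times G_2$ is a Grothendieck pair.

Choose $x_i\in N_i$ with non-trivial image in $A$, and let $C_i$ be the centraliser in $G_i$ of the normal closure of $x_i$. By Lemma \ref{l:suitable}(2), $C_i$ has trivial image in $A$, so $C_i\le N_i$. Put $u_1=(x_1,1)$ and $u_2=(1,x_2)$. Since $P$ projects onto $G_1$, the normal closure of $u_1$ in $P$ is $\ncl{x_1}\times1$. Its centraliser in $P$ is
$$\{(x,y)\in P\mid x\in C_1\}=C_1\times N_2.$$
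Likewise the normal closure of $u_2$ has centraliser $N_1\times C_2$. The product of these two centralisers is $N_1\times N_2$, so
$$Q\cong P\big/\,C_P(\ncl{u_1})\,C_P(\ncl{u_2}).$$
The right-hand side depends only on the abstract group $P$ and a pair of its elements. As $P$ is countable, each isomorphism class of groups $P$ arises from at most countably many isomorphism classes of groups $Q$. Hence there are $2^{\aleph_0}$ classes of groups $P$.

(2) Take $E$ and $M_n$ from Theorem \ref{t:chain}, and let $P_n$ be the fibre product of the maps $G_i\onto E\onto E_n$. Then $P_1\le P_2\le\cdots$. Each $P_n$ is finitely generated by Lemma \ref{l:fg}, and $P_n\hr G_1\times G_2$ is a Grothendieck pair by Proposition \ref{p:PT}.

The image of $P_n$ in $E\times E$ is $T=\{(x,y)\mid x^{-1}y\in M_n\}$. Suppose that $T$ is generated by $(x_1,y_1),\dots,(x_d,y_d)$, and let $M\le M_n$ be the normal closure in $E$ of the elements $x_j^{-1}y_j$. The two projections of $T$ to $E/M$ agree on generators, so they are equal. Since $T$ contains $1\times M_n$, we get $M=M_n$. Theorem \ref{t:chain}(3) now gives $d\ge n$, so $d(P_n)\ge d(T)\ge n$.
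\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyp}]
A non-elementary hyperbolic group is finitely presented and acylindrically hyperbolic, so Theorem \ref{t:main} applies. If $H$ is elementary, then $H\times H$ is finitely generated and virtually abelian. All of its subgroups are then closed in the profinite topology, so no proper subgroup is dense.
\end{proof}

\section{Seifert fibred and Kleinian examples}\label{s:examples}

For $3$-manifold groups, Theorem \ref{t:main} leads to a complete answer.

\begin{corollary}\label{c:3mfd}
Let $\G$ be the fundamental group of a compact $3$-manifold. If $\G$ is virtually polycyclic, then there are no Grothendieck pairs $P\hr\G\times\G$. Otherwise there are $2^{\aleph_0}$ isomorphism types of such $P$, including finitely generated groups of arbitrarily large rank.
\end{corollary}

\begin{proof}
In a virtually polycyclic group every subgroup is closed in the profinite topology, by a theorem of Mal'cev. If $\G$ is not virtually polycyclic, then either $\G$ or its quotient by an infinite cyclic normal subgroup is acylindrically hyperbolic \cite[Theorem 2.8]{MOtrees}. Since $\G$ is finitely presented, Theorem \ref{t:main} applies.
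\end{proof}

Lattices with torsion need no separate treatment. Theorem \ref{t:main} applies to $\G_1\times\G_2$ for any lattices $\G_1,\G_2$ in ${\rm PSL}(2,\mathbb R)$ or ${\rm PSL}(2,\mathbb C)$. This includes all of the supergroups of the Weeks group, and of the group of the manifold ${\rm Vol}(3)$, that are discussed in \cite[Section 7]{BR} and \cite{NB}.

In \cite[Theorem 1.1]{BRS}, the first groups were found that are profinitely rigid among finitely presented groups but not among finitely generated groups. They are the squares of certain Seifert fibred space groups. Ten base orbifolds are studied in that paper, but the homological obstruction meant that the result could be proved for every Seifert fibred space over only three of them. We can now treat all ten.

\begin{corollary}
Let $\G$ be the fundamental group of any closed orientable Seifert fibred space with base orbifold $S^2(p,q,r)$, where $(p,q,r)$ is one of
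\begin{gather*}
(3,3,4),\ (3,3,5),\ (3,3,6),\ (2,5,5),\ (4,4,4),\\
(2,3,8),\ (2,3,10),\ (2,3,12),\ (2,4,5),\ (2,4,8).
\end{gather*}
Then $\G\times\G$ is profinitely rigid among finitely presented, residually finite groups. Its profinite genus is countably infinite and contains groups of arbitrarily large rank.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.4]{BRS}, every finitely generated, residually finite group with the same completion as $\G\times\G$ embeds in $\G\times\G$ by a map that induces an isomorphism of completions. So the genus is countable. By \cite[Theorem 1.5]{BRS}, there are no Grothendieck pairs $P\hr\G\times\G$ with $P$ finitely presented, which gives the first assertion. The group $\G$ is finitely presented and residually finite, and it maps onto a hyperbolic triangle group. So Theorem \ref{t:main}(2) gives the rest.
\end{proof}

\section{Some questions}\label{s:questions}

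Part (1) of Theorem \ref{t:main} needs only countability. In part (2) we have to kill the whole of the second homology with finitely many relations, and we do not know how to do this for an arbitrary finitely generated group.

\begin{question}
Is there a finitely generated acylindrically hyperbolic group $G$ for which there are no Grothendieck pairs $P\hr G\times G$ with $P$ finitely generated?
\end{question}

By Theorem \ref{t:main}, such a group would have infinitely generated Schur multiplier and would not be relatively hyperbolic.

Our construction gives no means of making the fibre products finitely presented. In particular it leaves open \cite[Question 8.2]{BR}, which concerns two cases of the following.

\begin{question}
If $\G$ is the fundamental group of a closed hyperbolic $3$-manifold, can there be a Grothendieck pair $P\hr\G\times\G$ with $P$ finitely presented?
\end{question}

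\end{document}
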